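\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\Dir}{\mathcal D}
\newcommand{\HH}{H\!H+H\!H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\let\phi\varphi
\let\epsilon\varepsilon

\begin{document}

\title[Sets from which pseudomultipliers extend]
{Sets from which pseudomultipliers of\\ Hilbert function spaces extend}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The extension theorem of Agler and Young continues a pseudomultiplier of a
Hilbert function space $H$ from a set of uniqueness for both $H$ and $\HH$.
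For spaces of analytic functions with the division property we replace the
second hypothesis by a necessary and sufficient one: the theorem holds for
$m$-pseudomultipliers exactly when the set has excess greater than $m$. We
then drop the first hypothesis too, and find all the sets on which the theorem
holds for every $m$ in division spaces of entire functions, in Bergman spaces
and in harmonically weighted Dirichlet spaces.
\end{abstract}

\maketitle

The values at the integers of a function in the Paley--Wiener space determine
the function, and they can be any square summable sequence. Every bounded
function on $\Z$ therefore multiplies the space of restrictions, although only
the constants multiply the space itself. If one further point is adjoined to
$\Z$, these spurious multipliers all disappear. To be rid of the spurious
functions which multiply a subspace of codimension $m$ one must adjoin $m+1$
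points, and that many suffice. We shall see that this count is correct in every
space of analytic functions of one variable in which zeros can be divided out.

Functions which multiply a closed subspace of codimension $m$ of a Hilbert
function space $H$ into $H$ were named \emph{$m$-pseudomultipliers} by Agler
and Young. Their main result \cite[Theorem 2.1]{AY1} concerns a space with
nonsingular kernel $k$ and a set $D$ which is a set of uniqueness both for $H$
and for the class $\HH$ of sums of two products of elements of $H$. It says
that, if the kernel
\begin{equation}\label{pick}
(\lambda,\mu)\mapsto
\bigl(t^2-\phi(\lambda)\overline{\phi(\mu)}\bigr)k(\lambda,\mu)
\end{equation}
has at most $m$ negative squares on $D$, then $\phi:D\to\C$ extends to an
$m$-pseudomultiplier of $H$ with bound $t$. Let us call $D$ an
\emph{$m$-extension set} when this conclusion is valid, and an \emph{extension
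set} when it is valid for all $m$. An example in \cite{AY1} shows that the
hypothesis on $\HH$ cannot simply be deleted. It is, however, expensive: in the
Paley--Wiener space it asks an arithmetic progression to have twice the density
needed for uniqueness. Our object is to find out which sets really are
extension sets.

The main result is Theorem \ref{tsharp}. In a space with the division property,
a set of uniqueness is an $m$-extension set if and only if $m+1$ of its points
can be removed without loss of uniqueness. Sufficiency comes from a theorem
about kernels on arbitrary sets, Theorem \ref{tgen}, which contains that of
Agler and Young. In Section 3 we allow sets which are not sets of uniqueness.
If just one such set, with more than one point, is an extension set for a
division space, then the functions which vanish at all but finitely many of its
points span a copy of the Hardy space $H^2$ (Theorem \ref{trigid}). This
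determines all the extension sets of the Fock, Paley--Wiener, Bergman and
Dirichlet spaces, among others. One might expect the copy of $H^2$ always to
be the whole space. That is false, as we show in Section 4 by finding all the
extension sets of the harmonically weighted Dirichlet spaces. The case which
remains undecided is described at the end of the paper.

For $m=0$ the problem is older than \cite{AY1}: see \cite{BB,Sz} for sets of
uniqueness and \cite{Sn} for the Pick property relative to a fixed subset. In
$H^2$ every set is an extension set. This is a form of the theorem of Adamyan,
Arov and Krein \cite{AAK}; see also \cite{BKR}. Agler and Young proved in
\cite{AY2} that the spaces for which the Adamyan--Arov--Krein interpolation
theorem is true are close relatives of $H^2$. Theorem \ref{trigid} is a
counterpart of that result for a single, possibly infinite, set of nodes. The
later paper \cite{ALY} analyses the singularities of pseudomultipliers, working
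with a definition which requires only that the domain be a set of uniqueness.
We borrow from it the notation $E_\phi$, $X_\phi$.

Throughout, $H$ is a Hilbert space of functions on a set $\Omega$ whose
reproducing kernel $k$ is \emph{nonsingular}, that is, the functions
$k_\lambda=k(\cdot,\lambda)$ are linearly independent. A Hermitian kernel has
at most $m$ negative squares if each of its finite principal submatrices has at
most $m$ negative eigenvalues. For $D\subset\Omega$ we put
\[
I(D)=\{h\in H: h|D=0\},\qquad \M_D=H\ominus I(D).
\]
The space $H|D$ of restrictions is normed so that restriction is unitary on
$\M_D$; its kernel is the restriction of $k$. We call $D$ a \emph{set of
uniqueness} for a class of functions if members of the class which agree on $D$
are equal. When no class is named, $H$ is meant. We say that $H$ is
\emph{analytic} if it consists of analytic functions on a connected open set
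$\Omega\subset\C^N$. It is a \emph{division space} if, in addition, $N=1$ and
$h/(z-w)\in H$ whenever $h\in H$, $w\in\Omega$ and $h(w)=0$. The open unit disc
and the unit circle are denoted by $\D$ and $\T$.

\section{Pseudomultipliers and extension sets}

We first recall the terminology of \cite{AY1}. Let $\psi$ be a function on a
set of uniqueness $D_\psi$. A point $\alpha\in\Omega$ is a \emph{singularity}
of $\psi$ if there are $h,f\in H$ with $f=\psi h$ on $D_\psi$, $h(\alpha)=0$
and $f(\alpha)\ne0$.

\begin{definition}
The function $\psi$ is an \emph{$m$-pseudomultiplier} of $H$ if
$\Omega\setminus D_\psi$ consists of at most $m$ points, all singularities of
$\psi$, and $\psi E\subset H|D_\psi$ for some closed subspace $E$ of
codimension at most $m$ in $H$. Multiplication by $\psi$ then defines a bounded
operator $M_{\psi,E}:E\to H$, and $s_m(\psi)$ is the infimum of
$\|M_{\psi,E}\|$ over all such $E$.
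\end{definition}

We allow codimension less than $m$ only to accommodate spaces of dimension less
than $m$.

\begin{definition}
A set $D\subset\Omega$ is an \emph{$m$-extension set} for $H$ if every
$\phi:D\to\C$ which is an $m$-pseudomultiplier of $H|D$ extends to an
$m$-pseudomultiplier $\psi$ of $H$ with $s_m(\psi)=s_m(\phi)$. It is an
\emph{extension set} if this is so for all $m\ge0$.
\end{definition}

A singleton is always an extension set: extend by a constant if $m=0$, and by
zero otherwise. The next lemma reconciles the definition with the one in the
introduction. It is contained in \cite[Section 2]{AY1}, but we include a short
proof.

\begin{lemma}\label{lpick}
Let $\phi:D\to\C$ and $t\ge0$. The kernel \eqref{pick} has at most $m$ negative
squares on $D$ if and only if there is a closed subspace $E$ of codimension at
most $m$ in $H|D$ with $\phi E\subset H|D$ and $\|M_{\phi,E}\|\le t$.
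Consequently $s_m(\phi)$ is the least such $t$, the infimum which defines it is
attained, and $s_m(\phi)\le s_m(\psi)$ for any $m$-pseudomultiplier $\psi$
which extends $\phi$.
\end{lemma}

\begin{proof}
We may take $D=\Omega$ in the first assertion. Define $T$ on the linear span of
the $k_\lambda$ by $Tk_\lambda=\overline{\phi(\lambda)}k_\lambda$. The kernel
\eqref{pick} represents the form $t^2\|x\|^2-\|Tx\|^2$, and $\phi$ multiplies
$E$ into $H$ with norm at most $t$ if and only if $\|P_ETx\|\le t\|x\|$ for all
$x$ in the span. Here $P_E$ is the orthogonal projection onto $E$. If this
inequality holds then the form is non-negative on $\ker(1-P_E)T$, which has
codimension at most $m$.

Conversely, suppose there are at most $m$ negative squares. For finite
$F\subset D$ the operator $T|\M_F$ has at most $m$ singular values greater than
$t$. Hence there are orthogonal vectors $u_1^F,\dots,u_m^F$, of norm $0$ or
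$1$, such that
\[
\|Tx\|^2-\sum_j|\ip{Tx}{u_j^F}|^2\le t^2\|x\|^2\qquad(x\in\M_F).
\]
Along a subnet of the finite sets each $u_j^F$ has a weak limit $u_j$. The
displayed inequality and Bessel's inequality both pass to the limit. If
$E=\{u_1,\dots,u_m\}^\perp$, the latter gives
$\sum_j|\ip{Tx}{u_j}|^2\le\|(1-P_E)Tx\|^2$, and so $\|P_ETx\|\le t\|x\|$.

The remaining statements follow because the condition on \eqref{pick} is closed
in $t$ and is inherited by subsets.
\end{proof}

Let $U$ be a closed subspace of $H$. We shall call a bounded linear operator
$X:U\to H$ a \emph{multiplication} if
\begin{equation}\label{mult}
f(w)\,(Xh)(w)=h(w)\,(Xf)(w)\qquad(f,h\in U)
\end{equation}
for every $w\in\Omega$. For a given $w$, this identity fails precisely when the
map $h\mapsto(h(w),(Xh)(w))$ takes $U$ onto $\C^2$.

If $H$ is analytic, a multiplication $X$ acts as the meromorphic function
$Xh/h$, for any non-zero $h\in U$. It is then either zero or injective, and it
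is determined by its value at one non-zero vector. Products and inverses of
multiplications are again multiplications, and, by continuity, so is
$M_{\psi,E}$ for any pseudomultiplier $\psi$.

\begin{lemma}\label{lext}
Suppose that $D$ is a set of uniqueness or that $H$ is analytic. Let
$\phi:D\to\C$, let $E$ be a closed subspace of codimension at most $m$ in $H$,
and let $X:E\to H$ be a multiplication such that $Xh=\phi h$ on $D$ for all
$h\in E$. Then $\phi$ extends to an $m$-pseudomultiplier $\psi$ of $H$ with
$s_m(\psi)\le\|X\|$.
\end{lemma}

\begin{proof}
Put $\psi=\phi$ on $D$. For $w\notin D$ the pairs $(h(w),(Xh)(w))$, $h\in E$,
form a proper subspace of $\C^2$. Unless this subspace is $\{0\}\times\C$, we
can choose $\psi(w)$ so that $(Xh)(w)=\psi(w)h(w)$ for all $h\in E$. Leave
$\psi$ undefined at the remaining points. At each of these $k_w\perp E$, so
there are at most $m$ of them. Under either hypothesis $D_\psi$ is a set of
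uniqueness, and the omitted points are singularities by construction. Finally,
$M_{\psi,E}=X$.
\end{proof}

\section{Extension from sets of uniqueness}

The \emph{excess} $e(D)$ of a set of uniqueness $D$ is the supremum of the
cardinalities of the finite sets $F\subset D$ for which $D\setminus F$ is still
a set of uniqueness.

\begin{theorem}\label{tsharp}
Let $H$ be a division space, let $D$ be a set of uniqueness for $H$ and let
$m\ge0$. The following are equivalent.
\begin{enumerate}
\item $e(D)>m$;
\item $D$ is an $m$-extension set;
\item every $\phi:D\to\C$ which is an $m$-pseudomultiplier of $H|D$ extends to
some $m$-pseudomultiplier of $H$.
\end{enumerate}
\end{theorem}

The implication (1)$\Rightarrow$(2) makes no real use of analyticity. Say that
$H$ has \emph{movable zeros} if, for any distinct $a,w\in\Omega$, there are a
function $r$ on $\Omega\setminus\{a\}$ and a linear map $R$ of $k_a^\perp$ onto
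$k_w^\perp$ such that $Rh=rh$ on $\Omega\setminus\{a\}$. Division spaces have
movable zeros, with $r=(z-w)/(z-a)$.

\begin{theorem}\label{tgen}
Let $H$ be any Hilbert function space with nonsingular kernel and let $D$ be a
set of uniqueness for $H$. Each of the following conditions implies that $D$ is
an $m$-extension set.
\begin{enumerate}
\item[(a)] $H$ has movable zeros and $e(D)>m$.
\item[(b)] For every $w\in\Omega\setminus D$, the products $\theta h$, where
$h\in H$ and $\theta$ is a multiplier of $H$ vanishing at $w$, span a dense
subspace of $k_w^\perp$.
\item[(c)] For some dense linear subspace $L$ of $H$, the set $D$ is a set of
uniqueness for $\{f_1h_1+f_2h_2: f_j\in L,\ h_j\in H\}$.
\end{enumerate}
\end{theorem}

\noindent{\bf Notes.} 1. The theorem of Agler and Young is case (c) with $L=H$.

2. Condition (b) holds for all $D$ if the multiplier algebra has a cyclic
vector, or if $H$ is a division space of which $z$ is a multiplier. In such
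spaces, which include the Hardy and Bergman spaces of the ball and the
polydisc, every set of uniqueness is an extension set.

\smallskip
Two examples will show what has been gained, and that some assumption on $H$ is
needed in Theorem \ref{tsharp}. Write $PW_\sigma$ for the division space of
entire functions of exponential type at most $\sigma$ which are square
integrable on the real line. When $0<c\sigma<\pi$, every translate of $c\Z$ is
a set of uniqueness of infinite excess for $PW_\sigma$.

\begin{example}
Let $H=PW_\pi$. The union of $\Z$ and $n$ other points has excess $n$, and so
is an $m$-extension set exactly for $m<n$. The progression $c\Z$ is an
extension set for $0<c<1$. If $\frac12<c<1$ it is not a set of uniqueness for
$\HH$, since for small $\epsilon>0$ the functions
\[
\sin\Bigl(\frac{\pi z}{2c}\Bigr)\frac{\sin\epsilon z}{z},\qquad
\cos\Bigl(\frac{\pi z}{2c}\Bigr)\frac{\sin\epsilon z}{z}
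\]
belong to $H$ and their product vanishes on $c\Z$.

In the Fock space, with kernel $e^{\lambda\bar\mu}$, the lattice
$\sqrt\pi(\Z+i\Z)$ is a set of uniqueness of excess $1$ \cite{Pe}. It is thus
an $m$-extension set for $m=0$ and for no other $m$.
\end{example}

\begin{example}
Let $H=\cos(\pi z)PW_1\oplus\sin(\pi z)PW_1$ and $D=\frac12\Z$. The kernel is
nonsingular, since $H\supset e^{i\pi z}PW_1$. The values of a function on $\Z$
and on $\frac12+\Z$ determine its two components, even if finitely many values
are missing, so $e(D)=\infty$. The characteristic function of $\Z$ is a
multiplier of $H|D$, and acts as the projection onto the first summand. On a
subspace of finite codimension this projection is neither zero nor injective,
and hence is not a multiplication. Thus $D$ is not an $m$-extension set for any
$m$.
\end{example}

We turn to the proofs. If $D$ is a set of uniqueness and $\phi:D\to\C$ is a
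pseudomultiplier of $H|D$, let
\[
E_\phi=\{h\in H:\phi h\in H|D\}.
\]
This space contains a closed subspace of finite codimension and is therefore
closed; let $d(\phi)$ be its codimension. Let $X_\phi:E_\phi\to H$ be the
bounded operator for which $X_\phi h=\phi h$ on $D$. Call $w$ a \emph{bad
point} for $\phi$ if \eqref{mult} fails at $w$ for $X_\phi$. No point of $D$ is
bad. The key observation is that, in the presence of a bad point, each deletion
of a point from $D$ lowers $d(\phi)$.

\begin{lemma}\label{ldescent}
Let $H$ have movable zeros and let $w$ be a bad point for $\phi$. Suppose that
$a\in D$ and that $D'=D\setminus\{a\}$ is a set of uniqueness. Then $w$ is a
bad point for $\phi'=\phi|D'$, and $d(\phi')\le d(\phi)-1$.
\end{lemma}

\begin{proof}
The operator $X_{\phi'}$ extends $X_\phi$, so $w$ is bad for $\phi'$. Hence
\[
K=\{h\in E_{\phi'}: h(w)=(X_{\phi'}h)(w)=0\}
\]
has codimension $2$ in $E_{\phi'}$, and so codimension $d(\phi')+1$ in
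$k_w^\perp$.

Let $R:k_a^\perp\to k_w^\perp$ and $r$ be as in the definition of movable
zeros. If $h\in E_\phi\cap k_a^\perp$ then $(X_\phi h)(a)=\phi(a)h(a)=0$, so
$RX_\phi h$ is defined, and
\[
RX_\phi h=r\phi h=\phi\,Rh\quad\text{on }D'.
\]
Thus $Rh\in E_{\phi'}$ and $X_{\phi'}Rh=RX_\phi h$. Both $Rh$ and $RX_\phi h$
vanish at $w$, so $Rh\in K$. Now $E_\phi\cap k_a^\perp$ has codimension at most
$d(\phi)$ in $k_a^\perp$, and $R$ is onto. Therefore $K$ has codimension at
most $d(\phi)$ in $k_w^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tgen}]
Let $\phi:D\to\C$ be an $m$-pseudomultiplier of $H|D$, so that $d(\phi)\le m$.
It suffices to show that there is no bad point. For then $X_\phi$ is a
multiplication, Lemma \ref{lpick} provides a closed subspace $E\subset E_\phi$
of codimension at most $m$ in $H$ on which $X_\phi$ has norm $s_m(\phi)$, and
Lemma \ref{lext} gives an extension with $s_m(\psi)\le s_m(\phi)$. The reverse
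inequality is part of Lemma \ref{lpick}. Suppose, then, that $w$ is bad.

(a) We can apply Lemma \ref{ldescent} $m+1$ times in succession, and we arrive
at a subspace of negative codimension.

(b) Since $D$ is a set of uniqueness, $E_\phi$ is invariant under the
multipliers of $H$ and $X_\phi$ commutes with them. As $w$ is bad,
$E_\phi\not\subset k_w^\perp$, and so the quotient map takes $k_w^\perp$ onto
the finite-dimensional space $H/E_\phi$. If $x_1,\dots,x_d$ is a basis of this
space, it follows from (b) that $x_i=\sum_j\theta_{ij}x_j$ for some multipliers
$\theta_{ij}$ vanishing at $w$. By Cramer's rule the multiplier
$\theta=\det[\delta_{ij}-\theta_{ij}]$ satisfies $\theta H\subset E_\phi$, and
$\theta(w)=1$. (Take $\theta=1$ if $d=0$.) The bounded operator
$Y:h\mapsto X_\phi(\theta h)$ on $H$ commutes with all multipliers, so by (b)
it leaves $k_w^\perp$ invariant. For $h\in E_\phi\cap k_w^\perp$ we obtain
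$(X_\phi h)(w)=(Yh)(w)=0$, which is impossible at a bad point.

(c) Here we follow \cite{AY1}. For $f,h\in L\cap E_\phi$ the function
$fX_\phi h-hX_\phi f$ vanishes on $D$, hence on $\Omega$. Since $E_\phi$ is
closed and of finite codimension, $L\cap E_\phi$ is dense in it. Thus
\eqref{mult} holds at $w$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tsharp}]
Theorem \ref{tgen}(a) gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is
trivial. Suppose that $e(D)\le m$. Since $H$ is infinite-dimensional, $D$ is
infinite. Choose $F\subset D$ with $m+1$ points, and let $\phi$ be the
characteristic function of $F$ on $D$. There is a non-zero
$f\in I(D\setminus F)$, and $f\notin I(F)$ because $D$ is a set of uniqueness.
The subspace $I(F)+\C f$ has codimension $m$, and $\phi$ multiplies it into
$H|D$. Thus $\phi$ is an $m$-pseudomultiplier of $H|D$.

Suppose that an $m$-pseudomultiplier $\psi$ of $H$ extends $\phi$, and let $E$
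be a corresponding subspace. The multiplication $M_{\psi,E}$ maps the non-zero
space $E\cap I(F)$ into $I(D)=\{0\}$, so it is zero. As $\psi=1$ on $F$, it
follows that $E\subset I(F)$. But $I(F)$ has codimension $m+1$. Hence (3)
fails.
\end{proof}

\section{Extension from zero sets and the Szeg\H{o} kernel}

In this section $H$ is analytic. Call $D$ \emph{minimal} if, for each $a\in D$,
there is a function $e_a\in\M_D$ which equals $1$ at $a$ and $0$ on the rest of
$D$. Minimal sets are countable, since $H$ is separable. Finite sets are
minimal. In a division space so is every $D$ which is not a set of uniqueness,
as we see on dividing a non-zero member of $I(D)$ by a suitable power of $z-a$.

We say that a Hilbert space of functions on $\Omega$ is of \emph{Hardy type} if
its kernel is
\begin{equation}\label{szego}
\frac{g(\lambda)\overline{g(\mu)}}{1-\theta(\lambda)\overline{\theta(\mu)}},
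\end{equation}
where $g\not\equiv0$ is analytic and $\theta:\Omega\to\D$ is analytic and
non-constant. Equivalently, the functions $g\theta^n$, $n\ge0$, form an
orthonormal basis.

\begin{theorem}\label{trigid}
Let $H$ be analytic and let $D$ be a minimal set with at least two points. Let
$H_0$ be the closure in $H$ of the set of functions which vanish at all but
finitely many points of $D$. If $D$ is an extension set for $H$, then $H_0$ is
of Hardy type.
\end{theorem}

Fix a minimal set $D$. For finite $G\subset D$ write
\[
J(G)=I(D\setminus G)=I(D)\oplus\operatorname{span}\{e_a:a\in G\},
\]
so that $H_0$ is the closure of the union of the $J(G)$. The plan is to produce
contractive multiplications in both directions between $H_0$ and $J(G)$, and to
show that they can be made inverse to one another.

We need the Pick property for a pair of spaces (compare \cite{AHMR}), with the
nodes held fixed. Let $G\subset D$ be finite and non-empty, and let $U,V$ be
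closed subspaces of $H$ which contain $e_a$ for all $a\in G$. The kernels of
$U$ and $V$ are then nonsingular on $G$. For $\phi:G\to\C$ let
$\|\phi\|_{U,V}$ be the norm of multiplication by $\phi$ from $U|G$ to $V|G$:
\begin{equation}\label{pairnorm}
\|\phi\|_{U,V}=\sup_{h\in U,\ \|h\|\le1}\
\inf\{\|f\|: f\in V,\ f=\phi h\text{ on }G\}.
\end{equation}
Call $(U,V)$ a \emph{Pick pair on $G$} if, for every such $\phi$, there is a
multiplication $X:U\to V$ with $Xh=\phi h$ on $G$ and
$\|X\|\le\|\phi\|_{U,V}$.

\begin{lemma}\label{llimit}
Let $U_n,V_n,U,V$ be closed subspaces of $H$ such that $P_{U_n}\to P_U$ and
$P_{V_n}\to P_V$ strongly.
\begin{enumerate}
\item If $X_n:U_n\to V_n$ are multiplications with $X_nh=\phi h$ on $G$ and
$\limsup\|X_n\|\le t<\infty$, then there is a multiplication $X:U\to V$ with
$Xh=\phi h$ on $G$ and $\|X\|\le t$.
\item If each $(U_n,V_n)$ is a Pick pair on $G$, then so is $(U,V)$.
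\end{enumerate}
\end{lemma}

\begin{proof}
A subsequence of $X_nP_{U_n}$ converges in the weak operator topology; let $X$
be the restriction of the limit to $U$. Its range is in $V$, because
$P_{V_n}y\to0$ for $y\perp V$. For $h\in U$ we have $P_{U_n}h\to h$ and
$X_nP_{U_n}h\to Xh$ pointwise, and (1) follows. The kernels of $U_n,V_n$
converge pointwise to those of $U,V$. In (2) all these kernels are nonsingular
on $G$, so $\|\phi\|_{U_n,V_n}\to\|\phi\|_{U,V}$ and (1) applies.
\end{proof}

\begin{lemma}\label{lpairs}
Suppose that the minimal set $D$ is an extension set, and let $G\subset D$ be
finite and non-empty. The following are Pick pairs on $G$:
\begin{enumerate}
\item $(I(F),J(F\cup G))$, for every finite $F\subset D\setminus G$;
\item $(J(G),H_0)$;
\item $(H_0,J(G))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $U=I(F)$, $V=J(F\cup G)$ and $m=|F|$, and let $\phi:G\to\C$. We force
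the poles of an extension towards $F$ by prescribing large values there. Let
$\phi_n$ equal $n$ on $F$, $\phi$ on $G$ and $0$ on the rest of $D$.
Multiplication by $\phi_n$ on $H|D$ corresponds to the finite rank operator
\[
\Gamma_nh=\sum_{a\in F\cup G}\phi_n(a)h(a)e_a
\]
on $\M_D$. By the minimax principle $t_n=s_m(\phi_n)$ is a singular value of
$\Gamma_n$. Since $\Gamma_n-\Gamma_0$ has rank at most $m$, we have
$t_n\le\|\Gamma_0\|$. Pass to a subsequence along which $t_n\to t$.

We claim that $t\le\|\phi\|_{U,V}$. We may assume that $t$ and the $t_n$ are
positive. Choose unit vectors with $\Gamma_ny_n=t_nx_n$ and
$\Gamma_n^*x_n=t_ny_n$. Then $x_n$ lies in the span of the $e_a$, and $y_n$ in
the span of the $k_a$, for $a\in F\cup G$. We may therefore suppose that
$x_n\to x$ and $y_n\to y$ in norm. For $a\in F$,
\[
n\,y_n(a)=t_nx_n(a),\qquad
n\ip{x_n}{e_a}=\ip{x_n}{\Gamma_ne_a}=t_n\ip{y_n}{e_a}.
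\]
Hence $y$ is a unit vector in $U$, while $x$ is a unit vector in $V$ orthogonal
to $J(F)=V\cap I(G)$. In particular $x|G$ has norm $1$ in $V|G$. Since
$\phi y=tx$ on $G$, the claim follows.

By the hypothesis and Lemma \ref{lpick}, there are closed subspaces $E_n$ of
codimension at most $m$ in $H$ and multiplications $X_n:E_n\to H$ with
$\|X_n\|\le t_n$ and $X_nh=\phi_nh$ on $D$. The range of $X_n$ is in $V$. For
$h\in E_n$ and $a\in F$ we have $n|h(a)|\le t_n\|k_a\|\,\|h\|$, so
$P_{E_n}k_a\to0$. For large $n$ the $m$ vectors $k_a-P_{E_n}k_a$, $a\in F$, are
thus independent and form a basis of $E_n^\perp$. As they converge to a basis
of $\M_F$, we have $P_{E_n}\to P_U$. Now apply Lemma \ref{llimit}(1).

(2) Let $F$ increase to $D\setminus G$ in (1), and apply Lemma \ref{llimit}(2).

(3) Let $G'$ be finite with $G\subset G'\subset D$, and put
$V'=H_0\cap I(G'\setminus G)$. If $\phi'$ is the extension by zero to $G'$ of a
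function $\phi$ on $G$, then \eqref{pairnorm} shows that
$\|\phi'\|_{J(G'),H_0}=\|\phi\|_{J(G'),V'}$. The multiplication which (2)
provides for $\phi'$ has its range in $V'$. Thus $(J(G'),V')$ is a Pick pair on
$G$. As $G'$ increases to $D$, the spaces $J(G')$ increase to a dense subspace
of $H_0$ and the spaces $V'$ decrease to $J(G)$. Apply Lemma \ref{llimit}(2)
again.
\end{proof}

\begin{lemma}\label{ltwo}
Suppose that $G$ has one or two points and that both $(U,V)$ and $(V,U)$ are
Pick pairs on $G$. Then there are a unitary multiplication $X:U\to V$ and a
zero-free function $\phi$ on $G$ such that $Xh=\phi h$ on $G$.
\end{lemma}

\begin{proof}
It is enough to find $\phi$ which acts unitarily from $U|G$ to $V|G$. Indeed,
let $X:U\to V$ and $Y:V\to U$ be contractive multiplications corresponding to
$\phi$ and $1/\phi$. If $u\in U$ is non-zero and orthogonal to $U\cap I(G)$,
then $YXu$ agrees with $u$ on $G$ and has no larger norm, so $YXu=u$. Hence the
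multiplication $YX$ is the identity. The same is true of $XY$, and so $X$ is
unitary.

For one point the existence of $\phi$ is obvious. Let $G=\{a,b\}$. Choose an
orthonormal basis $u_1,u_2$ of $U\ominus(U\cap I(G))$ with $u_2(a)=0$,
$u_2(b)>0$ and $u_1(b)\ge0$. Necessarily $u_1(a)\ne0$. Put
$\gamma_U=u_1(b)/u_2(b)$, and define $v_1,v_2,\gamma_V$ in the same way for
$V$. In these bases multiplication by $\phi$ has the matrix
\[
M=\begin{bmatrix}p&0\\ \gamma_Uq-\gamma_Vp&q\end{bmatrix},\qquad
p=\frac{\phi(a)u_1(a)}{v_1(a)},\quad q=\frac{\phi(b)u_2(b)}{v_2(b)},
\]
and $p,q$ can be prescribed at will. If $\gamma_U=\gamma_V$ we take $p=q=1$. By
symmetry it remains to rule out $\gamma_U<\gamma_V$.

Suppose that $\sigma=\gamma_U/\gamma_V<1$. For small $\epsilon\in\C$ take $q=1$
and $p=(\gamma_U-\epsilon)/\gamma_V$. Then
\[
M=\begin{bmatrix}p&0\\ \epsilon&1\end{bmatrix},\qquad
M^*M=\begin{bmatrix}|p|^2+|\epsilon|^2&\bar\epsilon\\ \epsilon&1\end{bmatrix}.
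\]
The larger eigenvalue $s^2$ of $M^*M$ is simple. It has an eigenvector
$(\eta,1)$ which depends smoothly on $\epsilon$, and
\[
\eta=\frac{\bar\epsilon}{1-\sigma^2}+O(|\epsilon|^2).
\]
By the inverse function theorem, $\eta$ takes all sufficiently small values.
Define $\xi$ by $M(\eta,1)=s^2(\xi,1)$, so that $M^*(\xi,1)=(\eta,1)$. Thus
\[
\xi(1+\epsilon\eta)=p\eta,\qquad
\bar\eta-p\bar\xi=\epsilon=\gamma_U-\gamma_Vp.
\]
Elimination of $\epsilon$ gives $p\eta(1+|\xi|^2)=\xi(1+|\eta|^2)$ and
$p(\gamma_V-\bar\xi)=\gamma_U-\bar\eta$. Elimination of $p$ then gives
\begin{equation}\label{xieta}
(\gamma_U\eta-|\eta|^2)(1+|\xi|^2)=(\gamma_V\xi-|\xi|^2)(1+|\eta|^2).
\end{equation}

Let $X:U\to V$ be a multiplication of norm at most $s$ corresponding to this
$\phi$, and let $y=\eta u_1+u_2$. The projection of $Xy$ onto the span of
$v_1,v_2$ is $s^2(\xi v_1+v_2)$, which already has norm $s\|y\|$. Therefore
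$Xy=s^2(\xi v_1+v_2)$.

The functions $f_U=-u_2/u_1$ and $f_V=-v_2/v_1$ are analytic near $a$ and
vanish at $a$. Given $w$ near $a$, choose $\epsilon$ so that $\eta=f_U(w)$.
Then $y(w)=0$, and the identity $u_1Xy=yXu_1$ shows that $(Xy)(w)=0$, that is,
$\xi=f_V(w)$. Hence \eqref{xieta} holds identically near $a$ with $\eta=f_U$
and $\xi=f_V$. Expand both sides in powers of $w-a$ and $\bar w-\bar a$. The
terms which are free of $\bar w-\bar a$ yield $\gamma_Uf_U=\gamma_Vf_V$, and
\eqref{xieta} now reduces to
\[
(1+\gamma_Uf_U)\bigl(|f_V|^2-|f_U|^2\bigr)=0.
\]
Since $f_V=\sigma f_U$ with $0\le\sigma<1$, this makes $f_U$ vanish near $a$.
Then $u_2=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trigid}]
Take distinct $a,b\in D$. Lemmas \ref{lpairs} and \ref{ltwo} give unitary
multiplications $W_1:H_0\to J(\{b\})$ and $W_2:H_0\to J(\{a,b\})$. Now
$J(\{b\})=J(\{a,b\})\cap k_a^\perp$, and $W_2$ multiplies values at $a$ by a
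non-zero constant. Hence $\Theta=W_2^{-1}W_1$ is an isometric multiplication of
$H_0$ onto $H_0\cap k_a^\perp$. Let $g$ be a unit vector of $H_0$ orthogonal to
this hyperplane, and let $\kappa$ be the kernel of $H_0$. Where $g\ne0$, put
$\theta=\Theta g/g$. At such points
$\Theta^*\kappa_\lambda=\overline{\theta(\lambda)}\kappa_\lambda$. As
$1-\Theta\Theta^*$ is the projection onto $\C g$,
\[
\bigl(1-\theta(\lambda)\overline{\theta(\mu)}\bigr)\kappa(\lambda,\mu)
=g(\lambda)\overline{g(\mu)}.
\]
In particular $|\theta|<1$ off the zeros of $g$. By Riemann's extension theorem
and the maximum principle, $\theta$ extends to an analytic map of $\Omega$ into
$\D$. It is non-constant because $\Theta$ is an isometry. By continuity
$\kappa$ is given by \eqref{szego}.
\end{proof}

We can now describe all the extension sets of a large class of spaces.

\begin{theorem}\label{tall}
Let $H$ be a division space in which every analytic function
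$\theta:\Omega\to\D$ is a multiplier of norm at most $1$. A set
$D\subset\Omega$ with at least two points is an extension set if and only if
either $D$ is a set of uniqueness of infinite excess or $H$ is of Hardy type.
\end{theorem}

\begin{proof}
If $H$ is of Hardy type then, by nonsingularity, $g$ has no zeros and $\theta$
is injective. The unitary map $f\mapsto g\cdot(f\circ\theta)$ and Lemma
\ref{lext} reduce the problem to $H^2$ and the set $\theta(D)$. There every set
is an extension set; a proof of this known fact is the case $\nu=0$ of
sufficiency in Theorem \ref{tdir} below.

In view of Theorem \ref{tsharp}, it remains to show that $H$ is of Hardy type
if $D$ is an extension set which is not a set of uniqueness. Such a set is
minimal. Let $a,g,\theta$ be as in the preceding proof, so that $\theta(a)=0$.
Put $u=k_a/\|k_a\|$ and $v=e_a/\|e_a\|$. Lemma \ref{lpairs}(1), with $F$ empty,
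gives a contractive multiplication from $H$ to $J(\{a\})$ under which the image
of $u$ agrees with $v$ at $a$, and hence equals $v$. The unitary multiplication
from $J(\{a\})$ to $H_0$ of Lemma \ref{ltwo} takes $v$ to a unimodular multiple
of $g$. There is thus a contractive multiplication $X:H\to H_0$ with $Xu=g$.

Since $u\perp\theta H$ and $\theta$ is a contractive multiplier, induction on
the degree shows that, for every polynomial $p$,
\[
\|p(\theta)u\|\le\|p\|_{H^2}=\|p(\theta)g\|.
\]
So $p(\theta)g\mapsto p(\theta)u$ extends to a contraction $Y:H_0\to H$ with
$XY=1$. As $X$ is injective, it is unitary, and the functions $u\theta^n$ form
an orthonormal basis of $H$.
\end{proof}

The theorem applies to every division space on $\C$, and no such space is of
Hardy type, in both cases by Liouville's theorem. It also applies to the
Bergman space of any bounded plane domain, which is not of Hardy type because
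there $\|g\theta^n\|\to0$. Thus, among sets with at least two points, the
extension sets of the Fock and Paley--Wiener spaces are the sets of uniqueness
of infinite excess. Those of the Bergman space are, by Theorem \ref{tgen}(b),
simply the sets of uniqueness.

For spaces of Dirichlet type we use a different consequence of Theorem
\ref{trigid}.

\begin{corollary}\label{cshift}
Let $H$ be a division space on $\D$ on which multiplication by $z$ is bounded
and has spectral radius $1$. If $D$ is an extension set with at least two
points, then $\|zh\|\le\|h\|$ for all $h\in I(D)$.
\end{corollary}

\begin{proof}
We may suppose that $I(D)\ne\{0\}$, so that $D$ is minimal and $H_0$ is of
Hardy type. Multiplication by $z$ leaves $H_0$ invariant and commutes there
with multiplication by $\theta$, a unilateral shift of multiplicity one. Its
restriction to $H_0$ is therefore unitarily equivalent to multiplication by a
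bounded analytic function on $H^2$. The norm of such an operator equals its
spectral radius, and $I(D)\subset H_0$.
\end{proof}

For instance, if $\|\sum c_nz^n\|^2=\sum(n+1)^\alpha|c_n|^2$ with $\alpha>0$,
then $\|zh\|>\|h\|$ for $h\ne0$. Once more the extension sets with at least two
points are exactly the sets of uniqueness.

\section{Extension sets of harmonically weighted Dirichlet spaces}

Can $H_0$ be smaller than $H$ in Theorem \ref{trigid}? Let $\nu$ be a finite
positive measure on $\T$, and let $\Dir(\nu)$ be the space of $h\in H^2$ for
which
\[
\|h\|^2=\|h\|_{H^2}^2+\frac1\pi\int_\D|h'(z)|^2
\int_\T\frac{1-|z|^2}{|\zeta-z|^2}\,d\nu(\zeta)\,dA(z)<\infty,
\]
where $dA$ is area measure. We use the following results of Richter and of
Richter and Sundberg \cite{R,RS}. The polynomials are dense in $\Dir(\nu)$.
Each $h\in\Dir(\nu)$ has a nontangential limit $\beta h$ at $\nu$-almost every
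point. The operator $S$ of multiplication by $z$ is bounded, and
\begin{equation}\label{twoiso}
\|Sh\|^2=\|h\|^2+\|\beta h\|^2_{L^2(\nu)}.
\end{equation}
It follows that $\beta:\Dir(\nu)\to L^2(\nu)$ is bounded and that
$\|S^n\|=O(\sqrt n)$. For $w\in\D$ the operator $S-w$ is bounded below, so by
the density of polynomials its range is $k_w^\perp$. Thus $\Dir(\nu)$ is a
division space.

Shimorin \cite{Sh} proved that $\Dir(\nu)$ has the complete Pick property, so
that every set is a $0$-extension set. When all $m$ are admitted the answer is
as follows.

\begin{theorem}\label{tdir}
A set $D\subset\D$ with at least two points is an extension set for $\Dir(\nu)$
if and only if every function in $\Dir(\nu)$ which vanishes on $D$ has
nontangential limit zero $\nu$-almost everywhere.
\end{theorem}

\begin{example}
Let $\nu$ be the unit mass at $1$, so that $\Dir(\nu)=\C+(z-1)H^2$ \cite{RS},
and let $D=\{1-2^{-n}:n\ge1\}$. This is a Blaschke sequence, and hence not a
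set of uniqueness. A function which vanishes on $D$ has limit zero at $1$, so
$D$ is an extension set. On the other hand, no finite set with more than one
point is an extension set, since some polynomial vanishes on it and not at $1$.
The Adamyan--Arov--Krein theorem thus holds exactly on $D$, although the space
is not of Hardy type.
\end{example}

Necessity in Theorem \ref{tdir} follows from Corollary \ref{cshift} and
\eqref{twoiso}, and sufficiency for sets of uniqueness follows from Theorem
\ref{tgen}(b). For the rest of the proof, then, $H=\Dir(\nu)$ and
$\{0\}\ne I(D)\subset\ker\beta$. The set $D$ is minimal, and $\beta e_a=0$ for
$a\in D$ because $(z-a)e_a\in I(D)$.

Let $\phi:D\to\C$ be an $m$-pseudomultiplier of $H|D$ and let $t=s_m(\phi)$.
The space $E_\phi=\{h\in H:\phi h\in H|D\}$ is closed, of codimension $d\le m$.
It is invariant under $S$, and contains $I(D)$ and every $e_a$. Define the
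bounded operator $\Gamma:E_\phi\to\M_D$ by requiring that $\Gamma h=\phi h$ on
$D$. If $P$ is the orthogonal projection onto $\M_D$, then $\Gamma S=PS\Gamma$
on $E_\phi$. By Lemma \ref{lpick}, the form
\[
Q(h)=t^2\|h\|^2-\|\Gamma h\|^2
\]
is non-negative on a closed subspace of codimension at most $m-d$ in $E_\phi$.
The essential step is to show that for boundary values no subspace need be
discarded.

\begin{lemma}\label{lboundary}
For every $h\in E_\phi$ we have $|\beta\Gamma h|\le t|\beta h|$ $\nu$-almost
everywhere.
\end{lemma}

\begin{proof}
The polynomials in $E_\phi$ are dense in it and form an ideal $p\,\C[z]$, where
$p$ is the minimal polynomial of the operator induced by $S$ on $H/E_\phi$. If
$p(w)=0$ then $|w|\le1$ and $E_\phi+(S-w)H\ne H$. For $|w|<1$ this would give
$E_\phi\subset k_w^\perp$. That is false: if $w\in D$ consider $e_w$, and
otherwise divide a non-zero member of $I(D)$ by a power of $z-w$. So the zeros
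of $p$ lie on $\T$.

The space $\ker(p(S)^*)^2$ is finite-dimensional, by the density of
polynomials, and the eigenvalues of $S^*$ on it are unimodular. Since
$\|S^n\|=o(n)$, the restriction of $S^*$ to this space is diagonalizable. Hence
\[
\ker(p(S)^*)^2=\ker p(S)^*=E_\phi^\perp,
\]
and $p^2\C[z]$ is dense in $E_\phi$. For any polynomial $q$ we have
\[
\Gamma(p^2q)-pq\,\Gamma p\in I(D).
\]
As $pH\subset E_\phi$, it follows that $\Gamma E_\phi\subset E_\phi$. It also
follows that
\begin{equation}\label{omega}
\beta\Gamma h=\omega\,\beta h
\end{equation}
for $h\in p^2\C[z]$, where $\omega=(\beta\Gamma p)/p$ off the zeros of $p$ and
$\omega=0$ at those zeros. On taking subsequences which converge almost
everywhere we obtain \eqref{omega} for all $h\in E_\phi$.

Let $K=E_\phi\cap\M_D$ and let $K_0$ be the closed span of the $e_a$. Both are
invariant under $\Gamma$, and $\Gamma|K$ has essential norm at most $t$. Let
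$|c|>t$. Then $\Gamma-c$ is a Fredholm operator of index zero on $K$. Its
kernel contains $e_a$ whenever $\phi(a)=c$, so the set $F$ of such $a$ is
finite. The operator
\[
h\mapsto(\Gamma-c)h+\sum_{a\in F}h(a)e_a
\]
on $K$ multiplies values on $D$ by a zero-free function. It is thus injective
and, having index zero, invertible. Every $e_a$ is an eigenvector of this
operator and of its inverse, so both leave $K_0$ invariant. Hence $\Gamma-c$
induces an invertible operator on $K/K_0$.

The operator induced by $\Gamma$ on $K/K_0$ therefore has spectral radius at
most $t$. Since $\beta$ vanishes on $K_0$ and on $I(D)$, \eqref{omega} gives
\[
\limsup_n\|\omega^n\beta h\|_{L^2(\nu)}^{1/n}
=\limsup_n\|\beta\Gamma^nPh\|_{L^2(\nu)}^{1/n}\le t
\]
for $h\in E_\phi$. So $|\omega|\le t$ almost everywhere on the set where
$\beta h\ne0$.
\end{proof}

Put $C=(1-P)S\Gamma$, so that $S\Gamma h=\Gamma Sh+Ch$ is an orthogonal sum. By
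\eqref{twoiso} and Lemma \ref{lboundary},
\begin{equation}\label{expand}
\begin{split}
Q(Sh)&=Q(h)+\|Ch\|^2+t^2\|\beta h\|^2-\|\beta\Gamma h\|^2\\
&\ge Q(h)+\|Ch\|^2\qquad(h\in E_\phi).
\end{split}
\end{equation}
With this inequality in hand we can use the method of Treil and Volberg
\cite{TV}, who deduced the Adamyan--Arov--Krein theorem from an invariant
subspace theorem of Iohvidov and Ky Fan. The next lemma is an instance of that
theorem, and the construction which follows it is a standard one in commutant
lifting; compare \cite{BFF}.

\begin{lemma}\label{linv}
There is a closed $S$-invariant subspace $E\subset E_\phi$, of codimension at
most $m$ in $H$, on which $Q\ge0$.
\end{lemma}

\begin{proof}
Write $E_\phi=E_+\oplus E_-$, where $E_-$ is the spectral subspace of
$t^2-\Gamma^*\Gamma$ for $(-\infty,0)$. Then $\dim E_-\le m-d$, and $-Q$ is
positive definite on $E_-$. Let $\mathcal K$ be the set of linear maps
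$A:E_+\to E_-$ such that $-Q(Ax)\le Q(x)$ for all $x\in E_+$, that is, such
that $Q\ge0$ on the graph of $A$. This set is non-empty, bounded, convex and
compact in the weak operator topology. As $E_-$ is finite-dimensional, that
topology coincides with the strong one.

Let $A\in\mathcal K$. By \eqref{expand}, $Q\ge0$ on the image under $S$ of the
graph of $A$. This image is therefore the graph of a contraction from a
subspace of the semi-inner product space $(E_+,Q)$ to $(E_-,-Q)$. On completing
and composing with an orthogonal projection, we extend this contraction to an
element of $\mathcal K$. Thus the set $\Phi(A)$ of those $A'\in\mathcal K$
whose graph contains the image is non-empty. In terms of the blocks of
$S|E_\phi$ it is given by
\[
A'(S_{++}+S_{+-}A)=S_{-+}+S_{--}A.
\]
So $\Phi$ has convex values and a closed graph. By the Fan--Glicksberg theorem
\cite{G}, a set-valued self-map of a non-empty compact convex set in a
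Hausdorff locally convex space has a fixed point if its graph is closed and its
values are non-empty and convex. Take for $E$ the graph of an operator
$A\in\Phi(A)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{tdir}]
By polarization of \eqref{twoiso}, $\ip{Sh}{Sf}=\ip hf$ for $h\in H$ and
$f\in I(D)$. So $S$ is isometric on $I(D)$, and if $W=I(D)\ominus SI(D)$ then
the spaces $S^nW$ are mutually orthogonal. The range of $C$ lies in $W$, since
for $f\in I(D)$
\[
\ip{Ch}{Sf}=\ip{S\Gamma h}{Sf}=\ip{\Gamma h}{f}=0.
\]

Take $E$ from Lemma \ref{linv}. Let $\widetilde E$ be the Hilbert space
obtained from $(E,Q)$ by factoring out null vectors and completing, and write
$[h]$ for the class of $h$. By \eqref{expand}, the map $[Sh]\mapsto([h],Ch)$ is
well defined and contractive. Extend it to a contraction $x\mapsto(Ax,Bx)$ from
$\widetilde E$ to $\widetilde E\oplus W$, and put
\[
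Zh=\sum_{n\ge0}S^nBA^n[h]\qquad(h\in E).
\]
The terms are orthogonal and $\|Bx\|^2\le\|x\|^2-\|Ax\|^2$. Hence the series
converges in $I(D)$, and $\|Zh\|^2\le Q(h)$. Moreover $ZSh=Ch+SZh$. The
operator $X=\Gamma+Z:E\to H$ thus satisfies $Xh=\phi h$ on $D$ and
\[
\|Xh\|^2=\|\Gamma h\|^2+\|Zh\|^2\le t^2\|h\|^2,\qquad
XSh=\Gamma Sh+Ch+SZh=SXh.
\]
For polynomials $f,h\in E$ it follows that $fXh=X(fh)=hXf$. These polynomials
are dense in $E$, so $X$ is a multiplication. By Lemmas \ref{lext} and
\ref{lpick}, $\phi$ extends to an $m$-pseudomultiplier $\psi$ with
$s_m(\psi)=t$.
\end{proof}

One case is not settled here. Let $D$ be an infinite set which is not a set of
uniqueness for a division space $H$, and suppose that $H_0$ is a proper
subspace of Hardy type. Theorems \ref{tall} and \ref{tdir} decide whether $D$
is an extension set for the spaces to which they apply, but we have no
criterion that covers every division space.

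\end{document}
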